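# The triangle distribution of an equitable partition of the hypercube, one coordinate at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov expressed the triangle and interweight distributions of an equitable partition of the $n$-cube as polynomials in the quotient matrix, and found the generating function of these polynomials. We give a half-page proof of his theorem. It rests on the identity
$$(1+abc)+(a+bc)X+(b+ac)Y+(c+ab)Z=(1+abc)(1+aX+bY+cZ)$$
for $a,b,c=\pm1$, and uses no recurrence, differential equation, computer check or Lie theory. Krotov's recurrences and Vasil'eva's theorem on strong distance invariance, on which the original proof is built, follow as corollaries.

## 1. The theorem

Let $V=\{0,1\}^n$ be the vertex set of the $n$-cube and $A$ its adjacency matrix. A partition $(C_1,\dots,C_m)$ of $V$ is *equitable*, with *quotient matrix* $S$, if every vertex of $C_i$ has exactly $S_{ij}$ neighbours in $C_j$. Equivalently,
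$$AF=FS,$$
where $F$ is the $V\times m$ matrix whose columns are the indicator vectors of the cells.

In each coordinate of a triple $(u,v,w)\in V^3$, either all three words agree or exactly one differs from the other two. The *type* of the triple is $r=(r_1,r_2,r_3)$, where $r_1,r_2,r_3$ count the coordinates in which the odd one out is $u,v,w$, respectively. In terms of distances,
$$d(u,v)=r_1+r_2,\qquad d(u,w)=r_1+r_3,\qquad d(v,w)=r_2+r_3 .$$
Throughout, $r$ ranges over $\mathbb Z_{\ge0}^3$. We write $|r|=r_1+r_2+r_3$, $\mathbf X^r=X^{r_1}Y^{r_2}Z^{r_3}$ and $0=(0,0,0)$.

Let $T^r_{ijk}$ be the number of triples of type $r$ in $C_i\times C_j\times C_k$. The row vectors $T^r=(T^r_{ijk})$, of length $m^3$, form the *triangle distribution*. The only nonzero entries of $T^0$ are $T^0_{iii}=|C_i|$.

Define $P^r(x,y,z)$ by $\sum_r P^r(x,y,z)\mathbf X^r=f_n(x,y,z)$, where
$$
\begin{aligned}
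f_n(x,y,z)={}&(1+X+Y+Z)^{\frac{n+x+y+z}{4}}\,(1+X-Y-Z)^{\frac{n+x-y-z}{4}}\\
&\times(1-X+Y-Z)^{\frac{n-x+y-z}{4}}\,(1-X-Y+Z)^{\frac{n-x-y+z}{4}} .
\end{aligned}\tag{1}
$$
The powers are binomial series, $(1+L)^e=\sum_k\binom ek L^k$. Since $\binom ek$ has degree $k$ in $e$, each $P^r$ is a polynomial of degree at most $|r|$.

For a polynomial $P(x,y,z)$ and square matrices $M_1,M_2,M_3$, let $P[M_1,M_2,M_3]$ be the matrix obtained by replacing each monomial $x^iy^jz^k$ with $M_1^i\otimes M_2^j\otimes M_3^k$. Thus $P[S,S,S]=P(S',S'',S''')$ in Krotov's notation
$$S'=S\otimes I\otimes I,\qquad S''=I\otimes S\otimes I,\qquad S'''=I\otimes I\otimes S .$$

**Theorem** (Krotov [1, Theorem 3, with Lemma 3 and Corollary 2]). *For every equitable partition of the $n$-cube and every $r$,*
$$T^r=T^0\,P^r[S,S,S].\tag{2}$$
*Equivalently, $\sum_rT^r\mathbf X^r=T^0f_n(S',S'',S''')$. If $|r|\le n$, then $P^r$ is the only polynomial of degree at most $n$ that satisfies (2) for all equitable partitions of the $n$-cube.*

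## 2. Previous proofs and what is new

Vasil'eva [2] proved that equitable partitions of the cube are strongly distance invariant (see Corollary 1). Krotov's proof [1] of the Theorem has four stages.

1. A count of neighbours, together with strong distance invariance, gives three recurrences for $T^r$.
2. Induction gives polynomials satisfying (2), and a dimension count shows that they are unique.
3. The recurrences are converted into partial differential equations for the generating function.
4. The function (1) is checked to satisfy these equations. This check is omitted in [1] as "straightforward but bulky", with a reference to computer algebra.

The closest later work that I know is by Martin and Terwilliger [3]. They make the forms of degree $n$ in four variables into an $\mathfrak{sl}_4(\mathbb C)$-module. They give Krawtchouk-type polynomials in three commuting generators that send the $n$th power of the first variable to any prescribed monomial. They also identify this module with the automorphism-invariant vectors in $(\mathbb C^V)^{\otimes3}$. Up to normalisation, these results give a second route to (2) for the partition into singletons, from which the general case follows.

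**What is new** is the proof of (2) in Section 3, which to my knowledge has not appeared before. It computes the generating function directly from the eight triples of bits, so (1) need not be guessed and then verified. It needs neither the recurrences of [1] nor the module structure and isomorphism of [3]. Its only outside input is that the $\pm1$ characters of a cube form a basis. The statements themselves are not new.

Factoring a character sum over coordinates is the classical method of proving MacWilliams identities. The four linear forms in (1) already occur in the identity for joint weight enumerators [4], [5, Ch. 5]. Related dualities for local distributions of equitable partitions are in [6] and [7]. For the uniqueness clause I keep Krotov's dimension count, but (2) no longer depends on it. No cited result is used without proof.

## 3. Proof of the Theorem

**Step 1: the function $f_n$ is a product over coordinates.** Let $a,b,c\in\{\pm1\}^n$ have coordinate sums $x,y,z$. If $a_lb_lc_l=1$ for all $l$, then
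$$\prod_{l=1}^n(1+a_lX+b_lY+c_lZ)=f_n(x,y,z).\tag{3}$$
Indeed, $(a_l,b_l,c_l)$ is one of the four sign patterns in (1). In $f_1(a_l,b_l,c_l)$ the factor with this pattern has exponent $1$ and the other three have exponent $0$. So $f_1(a_l,b_l,c_l)=1+a_lX+b_lY+c_lZ$. Multiplying over $l$ adds the exponents and gives (3).

**Step 2: the cube itself.** Let $t^r$ be the row vector, indexed by $V^3$, that is the indicator of the triples of type $r$. We claim that
$$t^r=t^0\,P^r[A,A,A].\tag{4}$$

For arbitrary $a,b,c\in\{\pm1\}^n$, with coordinate sums $x,y,z$, consider the column vector
$$\chi(u,v,w)=\prod_{l=1}^n a_l^{u_l}\,b_l^{v_l}\,c_l^{w_l}.$$
These vectors form a basis, being the columns of a Kronecker power of the invertible matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Flipping $u_l$ multiplies $\chi$ by $a_l$, so $(A\otimes I\otimes I)\chi=x\chi$. The same holds for $v$ and $w$, with eigenvalues $y$ and $z$. Hence $P^r[A,A,A]\chi=P^r(x,y,z)\chi$, and (4) is equivalent to
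$$\sum_r(t^r\chi)\,\mathbf X^r=(t^0\chi)\,f_n(x,y,z)\quad\text{for all }\chi.\tag{5}$$

The left side is the sum of $\chi(u,v,w)\mathbf X^{\operatorname{type}(u,v,w)}$ over all triples, so it factors over the coordinates. Listing the eight values of $u_lv_lw_l$, we find that it equals
$$
\begin{aligned}
&\prod_l\Big[\underbrace{(1+a_lb_lc_l)}_{000,\ 111}+\underbrace{(a_l+b_lc_l)}_{100,\ 011}X+\underbrace{(b_l+a_lc_l)}_{010,\ 101}Y+\underbrace{(c_l+a_lb_l)}_{001,\ 110}Z\Big]\\
&\qquad=\prod_l(1+a_lb_lc_l)\cdot\prod_l(1+a_lX+b_lY+c_lZ).
\end{aligned}
$$
The first product in the last line is the constant term, which is $t^0\chi$. If it vanishes, both sides of (5) are zero. Otherwise $a_lb_lc_l=1$ for all $l$, and the second product is $f_n(x,y,z)$ by (3). This proves (5), and so (4).

**Step 3: the quotient.** By definition, $T^r=t^r(F\otimes F\otimes F)$. By (4) and $AF=FS$,
$$T^r=t^0P^r[A,A,A]\,(F\otimes F\otimes F)=t^0(F\otimes F\otimes F)\,P^r[S,S,S]=T^0P^r[S,S,S].$$
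This is (2).

**Uniqueness.** Consider the linear map $P\mapsto t^0P[A,A,A]$ on polynomials of degree at most $n$. The dimension of its domain is the number of $r$ with $|r|\le n$. By (4), its image contains $t^r$ for each such $r$. These vectors are nonzero and have disjoint supports, so the map is injective. The partition into singletons is equitable, with $S=A$ and $T^r=t^r$, so this partition alone determines $P^r$. ∎

## 4. Interweight distributions and recurrences

The proof of the Theorem is complete. We now recover the results that precede it in [1].

For a vertex $u$, let $N^r_{ujk}$ be the number of pairs $(v,w)\in C_j\times C_k$ such that $(u,v,w)$ has type $r$.

**Corollary 1** (Vasil'eva [2]; the formula is Krotov's [1]). *Every equitable partition of the $n$-cube is strongly distance invariant: $N^r_{ujk}$ has the same value $W^r_{ijk}$ for all $u\in C_i$. The row vectors $W^r$, which form the interweight distribution, are given by*
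$$W^r=W^0\,P^r[S^{\mathsf T},S,S],\tag{6}$$
*where $W^0_{ijk}=1$ if $i=j=k$, and $W^0_{ijk}=0$ otherwise.*

*Proof.* Put $K=F^{\mathsf T}\otimes I\otimes I$. For any row vector $U$ of length $m^3$ and any $u\in C_i$, we have $(UK)_{ujk}=U_{ijk}$. In particular, $N^0=W^0K$. Also $N^r=t^r(I\otimes F\otimes F)$. Using (4), then $AF=FS$, and then its transpose $F^{\mathsf T}A=S^{\mathsf T}F^{\mathsf T}$, we get
$$N^r=N^0P^r[A,S,S]=W^0K\,P^r[A,S,S]=W^0P^r[S^{\mathsf T},S,S]\,K .$$
Reading off the entry $(u,j,k)$ proves both claims. ∎

Let $e_1,e_2,e_3$ be the unit vectors of $\mathbb Z^3$. For a family $U=(U^r)$ and $\{h,p,q\}=\{1,2,3\}$, put
$$
\begin{aligned}
(R_hU)^r={}&(r_h+1)U^{r+e_h}+(n-|r|+1)U^{r-e_h}\\
&+(r_p+1)U^{r+e_p-e_q}+(r_q+1)U^{r-e_p+e_q},
\end{aligned}
$$
where terms with a negative index are zero.

**Corollary 2** (Krotov [1, Theorem 2 and the proof of Theorem 3]). *For every $r$,*
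$$
\begin{array}{lll}
(R_1P)^r=xP^r, & (R_2P)^r=yP^r, & (R_3P)^r=zP^r,\\[2pt]
(R_1T)^r=T^rS', & (R_2T)^r=T^rS'', & (R_3T)^r=T^rS''',\\[2pt]
(R_1W)^r=W^r(S')^{\mathsf T},\quad & (R_2W)^r=W^rS'',\quad & (R_3W)^r=W^rS'''.
\end{array}
$$

*Proof.* By (2) and (6), the last two rows follow from the first on substituting matrices for $x,y,z$. Since (1) is symmetric in the pairs $(x,X)$, $(y,Y)$, $(z,Z)$, it suffices to prove that $(R_1P)^r=xP^r$.

Fix real $x,y,z$. The exponents in (1) sum to $n$, so for $H>|X|+|Y|+|Z|$,
$$g:=\sum_rP^rH^{n-|r|}\mathbf X^r=\prod_{abc=1}(H+aX+bY+cZ)^{(n+ax+by+cz)/4},$$
where $(a,b,c)$ now runs over the four sign patterns in (1). Consider the derivation
$$D=H\partial_X+X\partial_H+Z\partial_Y+Y\partial_Z,$$
which is one of the generators used in [3]. It sends $H+aX+bY+cZ$ to
$$aH+X+bZ+cY=a(H+aX+bY+cZ).$$
By the product rule,
$$Dg=g\sum_{abc=1}\frac{a(n+ax+by+cz)}4=xg .$$
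The coefficient of $H^{n-|r|}\mathbf X^r$ is $(R_1P)^r$ on the left and $xP^r$ on the right. ∎

Together with $P^0=1$, the first row determines every $P^r$. So the coefficients of (1) agree with Krotov's recursively generated polynomials also when $|r|>n$, where the uniqueness clause does not apply.

## 5. Two remarks

**Why the enumerator is a polynomial.** Eigenvalues of $S$ can make the exponents in (1) negative or fractional, yet $T^0f_n(S',S'',S''')$ is a polynomial [1, Remark 5]. Step 2 shows the reason. The vector $t^0$ annihilates $\chi$ unless $a_lb_lc_l=1$ for all $l$. For the remaining $\chi$, the four exponents count the coordinates carrying each of the four sign patterns.

**Real-valued structures.** Step 3 uses only $AF=FS$. So (2) and the recurrences for $T^r$ hold for every real matrix $F$ with $AF=FS$, if $T^r$ is defined as $t^r(F\otimes F\otimes F)$. These are the perfect structures of [1, §7].
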